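\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{tikz}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mm}{\mathbf{m}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}

\begin{document}

\title{Reading 2-Replaceable Linear Plumbings off Triangulated Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Simone's classification of the linear plumbings that can be symplectically replaced by a 4-manifold of Euler characteristic 2. We write the weights of a plumbing as a word in two letters and read this word along the boundary of a triangulated polygon. Both directions of the classification then follow at once from Lisca's description of the fillings of lens spaces.
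\end{abstract}

\maketitle

\section{Introduction}

The rational blowdown of Fintushel--Stern \cite{fs} and Park \cite{park} cuts a linear plumbing out of a 4-manifold and glues in a rational homology ball. In \cite{symington}, Symington proved that this can be done symplectically. In \cite{simone}, Simone allowed replacements of larger Euler characteristic and used one of them to build a symplectic exotic $\mathbb{C}P^2\#6\overline{\mathbb{C}P^2}$.

\begin{definition}[\cite{simone}] A negative-definite plumbing $P$ is \textit{$k$-replaceable} if some contact structure on $\partial P$ is strongly filled both by a symplectic structure on $P$ and by a minimal, negative-definite symplectic 4-manifold $B$ with $\chi(B)=k$ and $b_3(B)=0$.\end{definition}

A \textit{chain} is a nonempty tuple $\mm=(m_1,\ldots,m_r)$ of integers $m_i\ge2$. We write $P(\mm)$ for the linear plumbing with weights $(-m_1,\ldots,-m_r)$. These are the minimal negative-definite linear plumbings.

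\begin{definition} The two \textit{buddings} of $\mm$ are $(m_1+1,m_2,\ldots,m_r,2)$ and $(2,m_1,\ldots,m_{r-1},m_r+1)$. An \textit{iterated budding} is the result of zero or more buddings. A \textit{Wahl chain} is an iterated budding of $(4)$.\end{definition}

The Wahl chains give the 1-replaceable linear plumbings. Our purpose is to give a simpler proof of the classification for $k=2$, which is \cite[Theorem 1.4]{simone}.

\begin{theorem}[Simone] Let $\bb$ and $\cc$ range over Wahl chains and $z$ over integers $z\ge2$. The plumbing $P(\mm)$ is 2-replaceable if and only if $\mm$ is one of
\begin{enumerate}[label=(\alph*)]
\item $(z)$, \ $(\bb,z)$, \ $(z,\cc)$, \ $(\bb,z,\cc)$,
\end{enumerate}
or is an iterated budding of one of
\begin{enumerate}[resume,label=(\alph*)]
\item $(\bb,2)$, \ $(2,\bb)$;
\item $(3,3)$;
\item $(2,\bb,\cc,2)$.
\end{enumerate}
\label{thm:main}\end{theorem}

\begin{remark} The range printed beside family (b) in the arXiv version of \cite{simone} also allows $\bb$ to be empty. That case should be read as contributing only $(2)$, which is already in (a), because the budding $(2,3)$ is not 2-replaceable (Remark \ref{examples}). The proof in \cite[Section 5.2]{simone} takes $\bb$ to be nonempty, as we do.\end{remark}

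As in \cite{simone}, the geometric input is Lisca's classification of symplectic fillings of lens spaces \cite{lisca}. It gives a condition on the \textit{dual} of $\mm$, and the work lies in turning that condition into a list of chains $\mm$. Simone does this by studying how buddings interact with blowups of continued fractions. He checks sufficiency family by family and proves necessity in five further lemmas, computing duals in each. We use instead a word in two letters that records a chain and its dual simultaneously. Lisca's fillings are indexed by triangulated polygons, and the word can be read off the triangulation one triangle at a time by rule \eqref{rule} below. The four lines of this rule are the chain $(4)$, the two buddings, and the pattern $(2,\bb,\cc,2)$. No dual of any family has to be computed, and no separate argument for sufficiency is needed.

The ingredients are classical. The word is a Stern--Brocot address \cite[Section 4.5]{gkp}, Lemma \ref{dual} is Riemenschneider's point rule \cite{riem}, and the use of triangulations goes back to Christophersen \cite{chris} and Stevens \cite{stevens}. In \cite{bo}, Bhupal and Ozbagci used triangulations to organize Lisca's fillings. The closest work on the case $k=2$ is the study of extremal P-resolutions by Hacking, Tevelev, and Urz\'ua \cite[Section 4]{htu}. The idea that budding corresponds to adding a triangle at the distinguished vertex is present there (see also \cite[Section 3]{negrete}) and is explicit in work of Sato \cite[Section 4]{sato}. That theory shows that a 2-replaceable chain is either of type (c) or has the same continued fraction as some $(\bb,z,\cc)$, where $z\ge1$ and $\bb,\cc$ may be empty; see the result of Urz\'ua quoted in \cite[Section 4]{sato}. To reach Theorem \ref{thm:main} by that route, one must establish this description and its converse and then blow down the chains with $z=1$. We use nothing about P-resolutions. Our contribution is the direct reading of the weights from the triangulation and the proof that results from it.

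Section \ref{contfrac} introduces the words and determines those of the triangulations we need. Section \ref{mainproof} recalls Lisca's theorem and deduces Theorem \ref{thm:main}.

\section{Continued fractions}\label{contfrac}

Set $[m_1]=m_1$ and $[m_1,\ldots,m_r]=m_1-1/[m_2,\ldots,m_r]$. Each rational number $\frac pq>1$ equals $[\mm]$ for exactly one chain $\mm$. The \textit{dual} of $\mm$ is the chain with value $\frac{p}{p-q}$.

\begin{definition} The \textit{word} of the chain $\mm$ is
$$w(\mm)=x^{m_1-2}\,y\,x^{m_2-2}\,y\cdots y\,x^{m_r-2}.$$\end{definition}

This is a bijection from chains to words in the letters $x$ and $y$, in which $y$ plays the role of the comma and $(2)$ has the empty word. If $\mm$ has word $w$, then its buddings have words
$$xwy\qquad\text{and}\qquad ywx.$$
We call these the buddings of $w$. The \textit{Wahl words}, that is, the words of Wahl chains, are thus the iterated buddings of $xx$. From now on $b$ and $c$ denote arbitrary Wahl words.

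\begin{lemma} If $\mm$ has dual $(a_1,\ldots,a_n)$, then $w(\mm)=y^{a_1-2}\,x\,y^{a_2-2}\,x\cdots x\,y^{a_n-2}$.\label{dual}\end{lemma}

\begin{proof} Define $\rho(w(\mm))=[\mm]-1$. The empty word has $\rho=1$. Prefixing $x$ adds 1 to the first entry of a chain, and prefixing $y$ inserts a new first entry 2. Hence
$$\rho(xw)=\rho(w)+1\qquad\text{and}\qquad \frac1{\rho(yw)}=\frac1{\rho(w)}+1.$$
By induction on length, exchanging the letters $x$ and $y$ inverts $\rho$. Since $\frac pq-1$ and $\frac{p}{p-q}-1$ are reciprocal, this exchange takes the word of the dual to the word of $\mm$.\end{proof}

\subsection{Admissible fractions}

A tuple $(t_1,\ldots,t_n)$ of nonnegative integers is \textit{admissible} if $[t_i,\ldots,t_n]>0$ for $2\le i\le n$. It is a \textit{zero tuple} if moreover $[t_1,\ldots,t_n]=0$. For $n=1$ the only zero tuple is $(0)$.

For $n\ge2$, consider a convex polygon with vertices $v_0,v_1,\ldots,v_n$ in cyclic order, and a triangulation $T$ of it by noncrossing diagonals. Each edge of a triangle of $T$ is either a \textit{side} of the polygon or a \textit{diagonal}. Let $t_i$ be the number of triangles at $v_i$.

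\begin{lemma}[\cite{chris,stevens}] The zero tuples of length $n\ge2$ are exactly the tuples $(t_1,\ldots,t_n)$ that come from triangulations.\label{triang}\end{lemma}

\begin{proof} By \cite[Lemma 2.2 and its proof]{lisca}, these zero tuples are the tuples obtained from $(1,1)$ by repeatedly inserting an entry 1 and adding 1 to its neighbor or neighbors. A single triangle gives $(1,1)$, and the insertions record the gluing of a new triangle to a side. Every triangulation is built by such gluings from one of its triangles at $v_0$.\end{proof}

\subsection{The word of a triangulation}

A \textit{tip} of $T$ is a vertex $v_i\neq v_0$ with $t_i=1$, that is, a vertex other than $v_0$ that lies on no diagonal.

Walk just inside the boundary of the polygon, starting on the side $v_0v_1$, passing $v_1,\ldots,v_n$ in turn, and stopping on the side $v_nv_0$. Write $x$ on running along a side $v_iv_{i+1}$ with $1\le i<n$. Write $y$ on passing through a corner of a triangle \textit{between two diagonals}. Call the resulting word $w(T)$; see Figure \ref{hexagons}. Of the $t_i$ corners at $v_i$, all but the first and last lie between two diagonals. Therefore
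\begin{equation} w(T)=y^{t_1'-2}\,x\,y^{t_2'-2}\,x\cdots x\,y^{t_n'-2},\qquad\text{where } t_i'=\max(t_i,2).\label{wT}\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\begin{scope}
\foreach \i in {0,...,5}{
  \coordinate (p\i) at ({90+60*\i}:1.6);
  \node at ({90+60*\i}:1.92) {$v_{\i}$};}
\draw[thick] (p0)--(p1)--(p2)--(p3)--(p4)--(p5)--cycle;
\draw (p1)--(p3)--(p5)--cycle;
\foreach \i in {1,...,4}{\node at ({120+60*\i}:1.6) {$x$};}
\foreach \i in {1,3,5}{\node at ({90+60*\i}:1.05) {$y$};}
\node at (0,-2.6) {$yxxyxxy=w(2,4,4,2)$};
\end{scope}
\begin{scope}[xshift=6.5cm]
\foreach \i in {0,...,5}{
  \coordinate (q\i) at ({90+60*\i}:1.6);
  \node at ({90+60*\i}:1.92) {$v_{\i}$};}
\draw[thick] (q0)--(q1)--(q2)--(q3)--(q4)--(q5)--cycle;
\draw (q1)--(q3)--(q5);
\draw (q0)--(q3);
\foreach \i in {1,...,4}{\node at ({120+60*\i}:1.6) {$x$};}
\node at (-0.26,-0.63) {$y$};
\node at (0.26,-0.63) {$y$};
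\node at (0,-2.6) {$xxyyxx=w(4,2,4)$};
\end{scope}
\end{tikzpicture}
\caption{Two triangulations with tips $v_2$ and $v_4$, and their words}\label{hexagons}
\end{figure}

Let $d=v_iv_j$ be a diagonal of $T$ with $1\le i<j\le n$. We say that the vertices $v_{i+1},\ldots,v_{j-1}$, and the part of the polygon that $d$ separates from $v_0$, lie \textit{behind} $d$. The walk crosses $d$ near $v_i$ and crosses back near $v_j$. Let $w(d)$ be the word written in between.

\begin{lemma} There is at least one tip behind $d$. As $T$ and $d$ vary, the words $w(d)$ with exactly one tip behind $d$ are precisely the Wahl words. Those with exactly two tips behind $d$ are precisely the iterated buddings of the words $ybycy$.\label{diagonal}\end{lemma}

\begin{proof} Let $v_iv_hv_j$ be the triangle immediately behind $d$, and let $e=v_iv_h$ and $f=v_hv_j$. The walk passes through the corner between $d$ and $e$, along or behind $e$, through the corner between $e$ and $f$, along or behind $f$, and through the corner between $f$ and $d$. Thus
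\begin{equation}
w(d)=\begin{cases}
xx & \text{if $e$ and $f$ are sides,}\\
x\,w(f)\,y & \text{if $e$ is a side and $f$ is a diagonal,}\\
y\,w(e)\,x & \text{if $e$ is a diagonal and $f$ is a side,}\\
y\,w(e)\,y\,w(f)\,y & \text{if $e$ and $f$ are diagonals.}
\end{cases}\label{rule}
\end{equation}
In the first case $v_h$ is the only tip behind $d$. In the other cases $v_h$ is not a tip, so the tips behind $d$ are those behind the diagonals among $e$ and $f$. Hence, when $w(d)$ is expanded completely by \eqref{rule}, the number of tips behind $d$ is one more than the number of uses of the last line. Every such expansion occurs, since we may glue triangles as it prescribes.

The two middle lines are the buddings. So the expansions that never use the last line give the Wahl words, and those that use it once give the iterated buddings of the words $ybycy$.\end{proof}

\begin{proposition} Every triangulation has a tip. The words of the triangulations with exactly one tip are precisely the Wahl words. The words of those with exactly two tips are precisely the iterated buddings of the words $ybycy$, together with
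\begin{equation} x,\qquad x^{s},\qquad byx^{s-1},\qquad x^{s-1}yc,\qquad byx^{s-2}yc\qquad\quad(s\ge2).\label{fan}\end{equation}
\label{tips}\end{proposition}

\begin{proof} Suppose there are $s$ triangles at $v_0$, and let $e_1,\ldots,e_s$ be their edges opposite $v_0$, in order.

Let $s=1$. If $e_1$ is a side, then $T$ is a single triangle, with two tips and word $x$. Otherwise $w(T)=w(e_1)$ and all tips lie behind $e_1$, so Lemma \ref{diagonal} applies.

Let $s\ge2$. The tips are $v_1$ if $e_1$ is a side, $v_n$ if $e_s$ is a side, and the tips behind those $e_i$ that are diagonals. So $e_1$ and $e_s$ each account for at least one tip. There are exactly two tips if and only if $e_2,\ldots,e_{s-1}$ are sides and each of $e_1,e_s$ is either a side or a diagonal with one tip behind it. By Lemma \ref{diagonal}, the walk then writes $x$ or $by$ before leaving the first triangle for the second. It writes $x^{s-2}$ in the middle triangles, and $x$ or $yc$ after entering the last one. All of these choices occur, and they give the last four words in \eqref{fan}.\end{proof}

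\section{Proof of Theorem \ref{thm:main}}\label{mainproof}

\subsection{Lisca's classification}

Let $[\mm]=\frac pq$ in lowest terms, and let $(a_1,\ldots,a_n)$ be the dual of $\mm$. The plumbing $P(\mm)$ is a strong filling of $(L(p,q),\xi_{st})$, where $\xi_{st}$ is the quotient of the standard contact structure on $S^3$.

\begin{theorem}[Lisca {\cite[Theorem 1.1 and Sections 5--6]{lisca}}] For each zero tuple $\mathbf t=(t_1,\ldots,t_n)$ with $t_i\le a_i$ for all $i$, there is a Stein filling $W(\mathbf t)$ of $(L(p,q),\xi_{st})$ obtained from $S^1\times D^3$ by attaching $\sum_i(a_i-t_i)$ two-handles. Every minimal symplectic filling of $(L(p,q),\xi_{st})$ is diffeomorphic to some $W(\mathbf t)$.\label{liscathm}\end{theorem}

Being Stein, $W(\mathbf t)$ is a minimal strong filling. Its handle decomposition gives $b_3=0$ and $\chi=\sum_i(a_i-t_i)$. It is negative-definite because its boundary is a rational homology sphere and it embeds in the complement of a line in a blowup of $\mathbb{C}P^2$ \cite[Theorem 3.2]{lisca}. Contact structures other than $\xi_{st}$, which are not considered in \cite{simone}, add nothing: Etnyre and Roy \cite[Theorem 1.1]{er} showed that a minimal filling of any contact structure on $L(p,q)$ is diffeomorphic to a minimal filling of $\xi_{st}$. Thus $P(\mm)$ is $k$-replaceable if and only if some zero tuple satisfies
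\begin{equation} t_i\le a_i\ \text{ for all } i\qquad\text{and}\qquad\sum_{i=1}^n(a_i-t_i)=k.\label{criterion}\end{equation}

\begin{corollary} Let $n\ge2$. Then $P(\mm)$ is $k$-replaceable if and only if, for some triangulation $T$ with $j\le k$ tips, $w(\mm)$ is obtained from $w(T)$ by inserting $k-j$ letters $y$.\label{summary}\end{corollary}

\begin{proof} By Lemma \ref{triang}, the tuples in \eqref{criterion} range over triangulations $T$. Since $a_i\ge2$, we have $t_i\le a_i$ if and only if $t_i'\le a_i$. By Lemma \ref{dual} and \eqref{wT}, this holds for all $i$ if and only if $w(\mm)$ is obtained from $w(T)$ by inserting letters $y$. If $T$ has $j$ tips, the number of letters inserted is $\sum_i(a_i-t_i')=\sum_i(a_i-t_i)-j$.\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Written as words, the four families are:
\begin{enumerate}[label=(\alph*)]
\item $x^{z-2}$, \ $byx^{z-2}$, \ $x^{z-2}yc$, \ $byx^{z-2}yc$, \ where $z\ge2$;
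\item the iterated buddings of $by$ and of $yb$;
\item the iterated buddings of $xyx$;
\item the iterated buddings of $ybycy$.
\end{enumerate}
If $n=1$, then \eqref{criterion} holds with $k=2$ exactly when $a_1=2$, which gives the empty word. By Corollary \ref{summary} and Proposition \ref{tips}, the words of the remaining 2-replaceable plumbings are precisely those of the following two kinds.

\medskip
\textbf{Two tips, no insertion}: These are the words in (d) and in \eqref{fan}. Together with the empty word, the words \eqref{fan} make up family (a) apart from $by$ and $yc$, and those two belong to (b).

\medskip
\textbf{One tip, one insertion}: These are the words obtained by inserting one $y$ anywhere in a Wahl word. Let $xx=u_0,u_1,\ldots,u_h$ be a sequence of buddings. Each step adds one letter at each end. So the places where a letter can be inserted in $u_h$ are the middle of $u_0$ and the two ends of each nested subword $u_i$, $0\le i\le h$. The insertion replaces $u_0$ by $xyx$, or $u_i$ by $u_iy$ or $yu_i$, and the later buddings are then applied to the new word. Since the sequence of buddings is arbitrary, we obtain precisely the families (c) and (b).

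\medskip
Hence the words of the 2-replaceable plumbings are exactly those in (a)--(d).\qed

\begin{remark} The chain $(2,3)$ has word $yx$. Here $n=2$, so $T$ must be a single triangle, with two tips and word $x$. By Corollary \ref{summary}, $P(2,3)$ is $k$-replaceable only for $k=3$. The chain $(3,5,2,2)$ has word $xyxxxyy$, which becomes a Wahl word when either its first or its last $y$ is deleted. This accounts for the two fillings of $L(36,13)$ with $b_2=1$ noted in \cite[Section 1.1]{er}.\label{examples}\end{remark}

\end{document}
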